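# Optimal exponents in quantitative uniqueness for parabolic equations

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the order of vanishing of periodic solutions of $u_t-\Delta u=w\cdot\nabla u+vu$ in dimensions $n\ge3$, with $v\in L^\infty_tL^p_x$ and $w\in L^\infty_tL^q_x$. For all $p>n/2$ and $q>n$, we find the optimal exponents with which the norms of $v$ and $w$ control this order. The upper bound follows from an observability estimate at a fixed time. Complex-valued examples show that neither the exponents nor the range of $p$ and $q$ can be improved.

## 1. Introduction

This paper concerns the question of how fast a nontrivial solution of

$$u_t-\Delta u=w(x,t)\cdot\nabla u+v(x,t)u \tag{1.1}$$

can vanish at a point, in terms of $M_0=\|v\|_{L^\infty_tL^p_x}$ and $M_1=\|w\|_{L^\infty_tL^q_x}$.

Strong unique continuation for small $v\in L^\infty_tL^{n/2}_x$ is due to Escauriaza and Vega [EV]. Koch and Tataru [KT] allowed variable leading coefficients and drifts satisfying an $L^{n+2}_{x,t}$ condition. On the quantitative side, Camliyurt and Kukavica [CK] bounded the order by $C(M_0^{2/3}+M_1^2)$ when $p=q=\infty$. Kukavica and Le [KL] extended the frequency function method to $p>2n/3$ and $q>2n$, and obtained the bound

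$$C\big(M_0^{2/(3-2n/p)}+M_1^{2/(1-2n/q)}\big). \tag{1.2}$$

Recently, Arya, Banerjee, and Garofalo [ABG] proved a local estimate for variable coefficients and mixed-norm potentials. For $v\in L^\infty_tL^p_x$, it requires $p>n$ and has the same power of $M_0$ as (1.2). For elliptic equations with singular coefficients, see [DZ, CET, MZ].

We prove that, for all $p>n/2$, $q>n$, and $\epsilon>0$, the order is at most $C(M_0^a+M_1^b)^{1+\epsilon}$, where

$$\frac1a=\min\Big\{2-\frac np,\ \frac32-\frac{n-1}{2p}\Big\},\qquad \frac1b=\min\Big\{1-\frac nq,\ \frac12-\frac{n-1}{2q}\Big\}, \tag{1.3}$$

and that $a$ and $b$ cannot be lowered. Both formulas change at the Lebesgue exponent $n+1$. The powers are smaller than those in (1.2) for every finite $p$ and $q$. For instance, if $n=p=3$ and $q=8$, the powers $2$ and $8$ become $1$ and $8/3$.

The main step is to show that a solution multiplied by a Carleman weight has no interior maximum. As in Wolff's osculation argument [W], which was used for parabolic equations in [KT] and quantitatively in [CET], we examine the sets where $u$ concentrates as the weight varies. Linear changes of the weight are not sufficient here. We instead touch $\log|u|$ by paraboloids of increasing opening. To pass from one opening to the next, we use weights that solve the $n$-Hessian equation in the $n+1$ variables $(x,t)$. The use of Hessian equations to build barriers goes back to Kuo and Trudinger [KuT], and sup-convolutions come from the theory of viscosity solutions. The examples raise the frequency layer by layer, as in Meshkov's construction [M], but their coefficients are concentrated on sparse sets.

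The theorems are stated in Section 2. Section 3 contains the maximum principle, Section 4 the upper bounds, and Section 5 the examples.

## 2. The main results

Let $n\ge3$, $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, and $I=[T_0,T_0+T]$. Let $u\in C(I,L^2(\mathbb T^n))\cap L^2(I,H^1(\mathbb T^n))$ solve (1.1), where all functions may be complex-valued. Assume that

$$\|v(\cdot,t)\|_{L^p(\mathbb T^n)}\le M_0,\qquad \|w(\cdot,t)\|_{L^q(\mathbb T^n)}\le M_1,\qquad t\in I, \tag{2.1}$$

with $M_0,M_1\ge1$. As in [KL], suppose that $u(\cdot,t)\ne0$ for $t\in I$ and that

$$q_0=\sup_{t\in I}\frac{\|\nabla u(\cdot,t)\|_{L^2}^2}{\|u(\cdot,t)\|_{L^2}^2}<\infty. \tag{2.2}$$

The order of vanishing $O_{(x_0,t_0)}(u)$ is the supremum of the integers $k$ such that the $L^2$ norm of $u$ on $B_r(x_0)\times(t_0-r^2,t_0)$ is $O(r^{k+(n+2)/2})$ as $r\to0$.

**THEOREM 2.1.** *Let $p\in(n/2,\infty]$, $q\in(n,\infty]$, and $\epsilon>0$, and assume (2.1)–(2.2). For all $x_0\in\mathbb T^n$ and $t_0\in(T_0,T_0+T]$,*

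$$O_{(x_0,t_0)}(u)\le \mathcal M:=C\Big(M_0^a+M_1^b+q_0^{1/2}+\frac1{t_0-T_0}\Big)^{1+\epsilon},$$

*where $a$ and $b$ are given by (1.3) and $C=C(n,p,q,\epsilon)$.*

The same quantity controls the solution at a fixed time.

**THEOREM 2.2.** *With the same assumptions,*

$$\|u(\cdot,t_0)\|_{L^2(\mathbb T^n)}\le r^{-\mathcal M}\|u(\cdot,t_0)\|_{L^2(B_r(x_0))},\qquad 0<r\le1/2.$$

The exponents are optimal even when $I$ and $q_0$ stay fixed.

**THEOREM 2.3.** *Let $p,q,\epsilon$ be as above. There is a constant $C$ such that, for every large integer $N$, there is a bounded function $u$ on $\mathbb T^n\times\mathbb R$ with $q_0\le C$ and $O_{(0,t)}(u)\ge N$ for all $t$, which solves (1.1) with*

$$w=0,\qquad \|v\|_{L^\infty_tL^p_x}\le CN^{1/a+\epsilon}.$$

*The same holds with $v=0$ and $\|w\|_{L^\infty_tL^q_x}\le CN^{1/b+\epsilon}$.*

**REMARK 2.4.** If $1\le p\le n/2$ or $1\le q\le n$, the construction in Section 5 with $m=n$ gives coefficients of norm $O(N^\epsilon)$. Thus no algebraic bound holds outside the range of Theorem 2.1. We do not determine whether $\epsilon$ can be removed from Theorem 2.1. For $p=q=\infty$, see [CK].

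## 3. A weighted maximum principle

Set $d=n+1$. For a symmetric matrix $M$, let $\sigma_k(M)$ be the $k$-th elementary symmetric function of the eigenvalues, and let $\operatorname{tr}_2M$ be the sum of the two smallest eigenvalues. The function $\operatorname{tr}_2$ is concave, and $\operatorname{tr}_2M\ge0$ implies $|M|\lesssim\operatorname{tr}M$. The cone $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$ is convex and is stable under adding nonnegative matrices. A function on a subset of $\mathbb R^d$ is *admissible* if its Hessian lies in $\Gamma_{d-1}$. We use the following known facts.

- If $M\in\Gamma_{d-1}$, then $\operatorname{tr}_2M>0$ and $\sigma_{d-1}(M)\le(\operatorname{tr}M)^{d-1}$. The restriction of $M$ to any three-dimensional subspace lies in $\Gamma_2$.
- On an ellipsoid, the equation $\sigma_{d-1}(D^2g)=\nu$, with $\nu$ smooth and positive on the closure, has a smooth admissible solution with zero boundary values [CNS].
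- If $g_1\le g_2$ are admissible, are $C^2$ on the closure of a smooth bounded domain, and agree on its boundary, then $\int\sigma_{d-1}(D^2g_2)\le\int\sigma_{d-1}(D^2g_1)$ [TW].

We first need an estimate that improves on thin ellipsoids.

**LEMMA 3.1.** *Let $1\ge\rho_3\ge\dots\ge\rho_d>0$ and $\mathcal E=\{\xi_1^2+\xi_2^2+\sum_{i\ge3}\xi_i^2/\rho_i^2<1\}$. If $g\in C^\infty(\bar{\mathcal E})$ is admissible and vanishes on $\partial\mathcal E$, then for $\gamma\in(0,1)$,*

$$|g(0)|^{d-1}\le C_\gamma\,\rho_3^{-\gamma}\,\rho_3\cdots\rho_d\int_{\mathcal E}\sigma_{d-1}(D^2g).$$

PROOF OF LEMMA 3.1. We have $g\le0$, and we may assume $g(0)=-1$. In $\mathbb R^3$, the Hessian of $|\xi|^{1/2}$ has $\sigma_2=0$. Hence, on the span of the first three axes, $g-(|\xi|/\rho_3)^{1/2}$ has no local maximum in $0<|\xi|<\rho_3$, and is therefore at most $-1$ there. Writing $\xi'=(\xi_1,\xi_2)$, we get $g\le-1/2$ on the disc $D_0=\{(\xi',0):|\xi'|\le\rho_3/4\}$.

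With $\varrho^2=\sum_{i\ge3}\xi_i^2/\rho_i^2$ and $0<\varepsilon<1$, let

$$\Phi=d^{-1}(|\xi'|^2+\rho_3^2)^{\gamma/2}+\varrho^2+(\varepsilon^2+\varrho^2)^{1/2}.$$

The eigenvalues of $D^2\Phi$ in the $\xi'$-plane satisfy

$$\lambda_2=\frac\gamma d(|\xi'|^2+\rho_3^2)^{\gamma/2-1},\qquad \lambda_1\ge-(1-\gamma)\lambda_2,$$

and the others are at least $2\rho_3^{-2}$. Thus

$$\sigma_{d-1}(D^2\Phi)=\lambda_3\cdots\lambda_d\Big(\lambda_1+\lambda_2+\lambda_1\lambda_2\sum_{i\ge3}\lambda_i^{-1}\Big)\ge\frac\gamma2\lambda_2\cdots\lambda_d .$$

Increasing $\lambda_1$ increases $\sigma_{d-1}$ and leads to a positive matrix, so $\Phi$ is admissible.

The set $\{g<(\Phi-4)/16\}$ is compactly contained in $\mathcal E$ and contains a neighborhood of $D_0$ that does not depend on $\varepsilon$. By Sard's theorem, we may take it to be smooth after slightly changing the constant $4$. Apply the comparison from [TW] on this set and let $\varepsilon\to0$. In the limit, the integral of $\lambda_3\cdots\lambda_d$ in $(\xi_3,\dots,\xi_d)$ over any neighborhood of $0$ is at least $c/(\rho_3\cdots\rho_d)$. Since $\int_{D_0}\lambda_2\,d\xi'\gtrsim\rho_3^\gamma$, the lemma follows. $\square$

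Write $z=(x,t)$ and $P=\partial_t-\Delta$. For a real function $\varphi(z)$, define

$$\lambda[\varphi]=\varphi_t+|\nabla_x\varphi|^2,\qquad e[\varphi]=(2\nabla_x\varphi,1),\qquad \mathcal P[\varphi]=D^2\varphi(e,e)+4\lambda[\varphi]\,m(D_x^2\varphi),$$

where $m$ denotes the least eigenvalue. Positivity of $\mathcal P$ is a form of Hörmander's pseudoconvexity condition. Also let

$$\mathcal U(x,t)=\|u\|_{L^2((t-1,t+1),H^1(B_2(x)))},\qquad \kappa(p)=\Big(\frac12-\frac d{2p}\Big)_+ .$$

Note that $1/a=2-n/p-\kappa(p)$ and $1/b=1-n/q-\kappa(q)$.

**PROPOSITION 3.2.** *Given $A\ge1$ and $\epsilon\in(0,1/4)$, there exist $c,R_0>0$ with the following property. Let $\|\varphi\|_{C^5(\bar B_1)}\le A$ and $\mathcal P[\varphi]\ge1/A$ on $B_1\subset\mathbb R^d$. Let $R\ge R_0$, and let $u$ solve (1.1) in $B_{2R}\subset\mathbb R^d$ with*

$$\|v\|_{L^\infty_tL^p_x}\le R^{-\kappa(p)-\epsilon},\qquad \|w\|_{L^\infty_tL^q_x}\le R^{-\kappa(q)-\epsilon}.$$

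*Then*

$$e^{R\varphi(0)}\mathcal U(0)\le e^{-cR}\sup_{z\in B_R}e^{R\varphi(z/R)}\mathcal U(z).$$

For the rest of this section, assume that the conclusion fails, with $c$ small and $R$ large.

**Reductions.** Let $\varphi_1=\varphi-\theta|z|^2$ and $\varphi_\pm=\varphi_1\pm\theta'\lambda[\varphi_1]$, where $c,\theta'\ll\theta\ll1$. The function $R\max\{\varphi_+,\varphi_-\}(z/R)+\log\mathcal U(z)$ attains its maximum over $\bar B_R$ at some $z_1\in B_{R/2}$. Choose the sign $\pm$ to be that of $\lambda[\varphi_1](z_1/R)$. We have

$$\lambda[\varphi_\pm]=\lambda[\varphi_1]\pm\theta'D^2\varphi_1(e,e)+O(\theta'^2),$$

and $D^2\varphi_1(e,e)\gtrsim1$ wherever $\lambda[\varphi_1]$ is small. Hence $|\lambda[\varphi_\pm](z_1/R)|\gtrsim\theta'$.

Put $\psi(z)=R\varphi_\pm(z/R)-\theta|z-z_1|^2/R$, move $z_1$ to the origin, and normalize $u$. On $\bar B_{R/2}$, we then have $\mathcal P[\psi]\ge0$ and $|D^l\psi|\lesssim R^{1-l}$ for $1\le l\le4$. Moreover, $\lambda_0=\lambda[\psi](0)$ satisfies $|\lambda_0|\sim1$, and

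$$\phi:=\psi+\log\mathcal U\le-\theta|z|^2/R,\qquad \phi(0)=0. \tag{3.1}$$

Set $\phi=-\infty$ outside $\bar B_{R/2}$.

Extend $v$ and $w$ by zero, denote the norm of $L^2_tH^{\pm1}_x$ by $\|\cdot\|_{\pm1}$, and let

$$[f](x,t)=\|f(t)\|_{H^1(B_1(x))},\qquad W(x,t)=\|v(t)\|_{L^p(B_1(x))}+\|w(t)\|_{L^q(B_1(x))}.$$

By Sobolev's inequality on unit balls,

$$\|vf\|_{-1}+\||w|f\|_{-1}+\|w\cdot\nabla f\|_{-1}\lesssim\|W[f]\|_{L^2}, \tag{3.2}$$

and this remains true if the coefficients are multiplied by bounded functions. There is $W_1\ge0$ such that

$$W\le2R^{-1/2-\epsilon}+W_1,\qquad \|W_1\|_{L^\infty}+\sup_t\|W_1(t)\|_{L^d}\lesssim R^{-\epsilon}. \tag{3.3}$$

Indeed, if $p\le d$, include the first term of $W$ in $W_1$. If $p>d$, include only the part where this term exceeds $R^{-1/2-\epsilon}$. Treat the second term in the same way.

For $P_\Psi=e^\Psi Pe^{-\Psi}$ and compactly supported $f$,

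$$\operatorname{Re}\langle P_\Psi f,f\rangle=\int|\nabla f|^2-\lambda[\Psi]|f|^2. \tag{3.4}$$

If $f$ is a cutoff of $e^\psi u$ to a ball of radius a small multiple of $R$, then (3.1)–(3.3) give $\|P_\psi f\|_{-1}=o(\|f\|_1)$. This contradicts (3.4) if $\lambda_0<0$. Thus $\lambda_0>0$.

From now on, we give $\mathbb R^d$ the Euclidean structure in which $(x-2t\nabla_x\psi(0),\,2\sqrt{\lambda_0}\,t)$ are orthonormal coordinates. Balls, scalar products, and eigenvalues refer to this structure. With $e_0=e[\psi](0)$, every function $\chi$ satisfies

$$D^2\chi(e_0,e_0)+4\lambda_0\,m(D^2_x\chi)\ge4\lambda_0\operatorname{tr}_2D^2\chi. \tag{3.5}$$

**The scales.** Fix small constants $\delta=\delta(\epsilon,d)$ and $c_0$. Set $\gamma=\epsilon/(12d)$, $K=20d$, $L=R^\delta$, $\eta=L^{-2}$, and

$$s_j=\frac{c_0L^j}R,\quad h_j=K^jL^6,\quad r_j=\Big(\frac{h_j}{s_j}\Big)^{1/2},\quad \mu_j=s_jr_j,\quad \beta_j=h_j^{-d}\mu_j^{(d-2)/2}.$$

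Here $0\le j\le J$, and $J$ is the last index with $s_J\le L^{-15}$. Thus $J\le1/\delta$ and $\mu_j=o(\eta)$. Implicit constants may depend on the fixed parameters but not on $R$. In expressions $L^C$, the exponent depends only on $d$.

**LEMMA 3.3.** *Let $1\le j\le J$, $|y|\lesssim\eta R$, and $r_j/L^3\le\rho\le r_j$. Let $\chi$ be a quadratic polynomial with $|\nabla\chi(y)|\lesssim\eta$ and $|D^2\chi|\lesssim s_j$. Suppose that $\phi(y)>-\infty$ and that $\mathcal T\subset B_{\rho/2}(y)$ satisfies*

$$\phi+\chi\le(\phi+\chi)(y)-\sqrt L\ \text{ on }B_\rho(y)\setminus\mathcal T,\qquad \int_{\mathcal T}W_1^d\le\beta_j .$$

*Then $|\mathcal T|\gtrsim\mu_j^{-(d+2)/2}$ and $\operatorname{tr}_2D^2\chi<s_{j-1}$.*

PROOF OF LEMMA 3.3. Let $\Psi=\psi+\chi$ and $f=\zeta e^\Psi u$, where the cutoff $\zeta$ equals $1$ on $B_{2\rho/3}(y)$ and is supported in $B_{3\rho/4}(y)$. Normalize $\|f\|_1=1$. The $L^2$ norm of $[f]$ outside $\mathcal T$ is smaller than any power of $1/R$, and so are the terms containing derivatives of $\zeta$. Hence

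$$\|P_\Psi f\|_{-1}\lesssim\|W[f]\|_{L^2(\mathcal T)}+R^{-1}.$$

Put $F=\mu_j+\|P_\Psi f\|_{-1}$. Replacing $\Psi$ by its linearization at $y$ gives an operator $P_0$ with $\|P_0f\|_{-1}\lesssim F$. After a Galilean change of variables, its symbol is $i\tau+|\xi|^2-\lambda$ with $\lambda\sim1$. Write $f=f'+f''$, where $f'$ is the Fourier projection to the set on which the symbol has modulus at most $\lambda/2$. Then $\|f''\|_1\lesssim F$.

Split $f'$ into pieces $f_\nu$ according to the dyadic size $\nu\ge\mu_j$ of the symbol, with all smaller values included in the first piece. Then $\|f_\nu\|_{L^2}\lesssim F/\nu$. The Stein–Tomas theorem [S] gives $\|g\|_{L^{2d/(d-2)}(\mathbb R^n)}\lesssim\nu^{1/2}\|g\|_{L^2}$ when $\hat g$ is supported within $O(\nu)$ of a sphere of radius comparable to $1$. Bernstein's inequality in $t$ gives a further factor $\nu^{1/d}$. Summing in $\nu$, we obtain

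$$\|[f']\|_{L^{2d/(d-2)}}\lesssim\mu_j^{1/d-1/2}F.$$

By (3.3) and Hölder's inequality,

$$\|P_\Psi f\|_{-1}\lesssim R^{-1/2-\epsilon}+R^{-\epsilon}F+\beta_j^{1/d}\mu_j^{1/d-1/2}F\lesssim F/h_j .$$

Thus $F\lesssim\mu_j$ and $\|P_\Psi f\|_{-1}\lesssim1/r_j$. The first assertion follows from

$$1\lesssim\|[f']\|_{L^2(\mathcal T)}\lesssim|\mathcal T|^{1/d}\mu_j^{1/2+1/d}.$$

Now suppose that $\operatorname{tr}_2D^2\chi\ge s:=s_{j-1}$. Let $m_0=m(D_x^2\psi(y))+m(D_x^2\chi)$, so that $m_0^2=o(s)$. On $B_\rho(y)$, the quantities $e=e[\Psi]$ and $\lambda=\lambda[\Psi]$ are within $O(\eta)$ of $e_0$ and $\lambda_0$. Since $\eta s_j=o(s)$, the inequalities (3.5) and $\mathcal P[\psi](y)\ge0$ yield

$$D_x^2\Psi\ge m_0-o(s),\qquad D^2\Psi(e,e)+4\lambda m_0\ge4\lambda_0s-o(s).$$

The symmetric part of $P_\Psi$ is $\mathcal S=-\Delta-\lambda$. Expanding the square and integrating by parts, we get, for $g$ supported in $B_\rho(y)$,

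$$\begin{aligned}\|P_\Psi g\|_{L^2}^2&\ge\|\mathcal Sg\|_{L^2}^2+\int4D_x^2\Psi(\nabla g,\nabla\bar g)+\big(D^2\Psi(e,e)-\Delta^2\Psi\big)|g|^2\\&\ge\|\mathcal Sg\|_{L^2}^2+4m_0\langle\mathcal Sg,g\rangle+4\lambda_0s\|g\|_{L^2}^2-o(s)\|g\|_1^2\\&\ge4\lambda_0s\|g\|_{L^2}^2-o(s)\|g\|_1^2 .\end{aligned}$$

By (3.4), $\|f\|_{L^2}\gtrsim1$. Let $g$ be the mollification of $f$ in $x$ at a small fixed scale. Then $\|g\|_{L^2}\gtrsim1$ and $\|g\|_1\le1$. The coefficients of $P_\Psi$ have gradients of size $O(s_j)$, so $\|P_\Psi g\|_{L^2}\lesssim1/r_j+s_j=o(\sqrt s)$. This is a contradiction. $\square$

**Bad vertices and sections.** For $y,k\in\mathbb R^d$, let

$$\mathcal T_j(y,k)=\{z\in B_{r_j}(y):\phi(z)+k\cdot(z-y)\ge\phi(y)-h_j\}.$$

For $1\le j\le J$, we call $(y,k)$ *bad of level $j$* if $|y|/R+|k|\le j\eta$, if $\int_{\mathcal T_j(y,k)}W_1^d>\beta_j$, and if

$$\phi(z)+k\cdot(z-y)\le\phi(y)+h_j+\tfrac12s_j|z-y|^2,\qquad z\in\mathbb R^d. \tag{3.6}$$

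Its *vertex* is $y+k/s_j$. Let $\mathcal V_j$ be the set of these vertices, let $E_j$ be its open $r_j$-neighborhood, and put

$$\mathcal A_j=s_j^d\sup_{t'}\big|E_j\cap\{|t-t'|\le1/s_j\}\big|.$$

For small $\delta$, we have $r_JR^{-\epsilon d}=o(\beta_J)$, so (3.3) gives $\mathcal A_J=0$. We shall bound $\mathcal A_j$ by descending induction.

Fix $0\le j<J$, and write $s=s_j$, $S=s_{j+1}$, and $s'=sS/(S-s)$. Define

$$\phi_j(X)=\max_z\big(\phi(z)-\tfrac12s_j|z-X|^2\big),\qquad \mathcal D(Y,X)=\phi_j(X)-\phi_{j+1}(Y)+\tfrac12s'|X-Y|^2 .$$

Then $\mathcal D$ is nonnegative and convex in $X$, and

$$\mathcal D(Y',X)-\mathcal D(Y',X')=\mathcal D(Y,X)-\mathcal D(Y,X')-s'(Y'-Y)\cdot(X-X'). \tag{3.7}$$

If $\phi_{j+1}(Y)$ is attained at $y$ and $k=S(Y-y)$, then

$$\phi_{j+1}(Y+Z)\ge\phi_{j+1}(Y)-k\cdot Z-\tfrac12S|Z|^2. \tag{3.8}$$

Therefore $0\le\mathcal D(Y+Z,X)\le\mathcal D(Y,X)+(k-s'(X-Y))\cdot Z+S|Z|^2$, which implies

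$$|k-s'(X-Y)|^2\le4S\,\mathcal D(Y,X),\qquad \sqrt{\mathcal D(Y+Z,X)}\le\sqrt{\mathcal D(Y,X)}+\sqrt S|Z|. \tag{3.9}$$

For $h>0$, let $r=(h/s')^{1/2}$ and consider the convex section $\omega(Y,h)=\{X:\mathcal D(Y,X)\le h\}$. If it is nonempty, John's lemma provides an inscribed ellipsoid, possibly degenerate, whose $d$-fold dilate contains it. Denote the semi-axes by $\ell_1\le\dots\le\ell_d$, and set

$$\alpha_i(Y,h)=\max\{1,\ell_i/r\},\qquad V(Y,h)=\alpha_1\cdots\alpha_d .$$

Then $Vr^d\sim|\omega(Y,h)+B_r|$, and $\alpha_i\le2\sqrt L$ by (3.9). Let

$$\mathcal N(Y,h)=\{Y'\in\bar B_{2r}(Y):\omega(Y,h)\subset\omega(Y',Kh)\}.$$

Put $h^*=L^{-7}/s$, so that $h^*\ge L^9$. We say that $(Y,h)$ is *in range* if $h_{j+1}\le h\le h^*$ and some $X\in\omega(Y,h)$ satisfies $|Y|/R+s'|X-Y|\le(j+\frac12)\eta$.

**LEMMA 3.4.** *If $(Y,h)$ is in range and $\alpha_2(Y,h)\ge20$, then*

$$|E_{j+1}\cap\mathcal N(Y,h)|\gtrsim L^{1-d-\gamma}\alpha_3\cdots\alpha_d\,r^d. \tag{3.10}$$

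*If in addition $\mathcal A_{j+1}\le R^{-\epsilon/2}$, then $h<h^*/K$.*

PROOF OF LEMMA 3.4. Let $X_c$ be the center of the John ellipsoid, and use coordinates $Y'=Y+r\xi$ along its axes. Let $\mathcal E$ be as in Lemma 3.1, with $\rho_i=20/\alpha_i$. Write

$$\varrho^2=\xi_2^2+\sum_{i\ge3}\xi_i^2/\rho_i^2,\qquad G(\xi)=\mathcal D(Y+r\xi,X_c)/h .$$

By (3.7), we have $\xi\cdot(X-X_c)/r\le G(\xi)+1$ for all $X\in\omega(Y,h)$. Hence $G\ge(20\varrho-1)_+$. John's lemma also gives $|\xi\cdot(X-X_c)|/r\le d(G+1)$, and so $\mathcal D(Y',X)\le(d+1)(G+1)h$. Together with (3.9), this shows that

$$\xi\in\mathcal E,\ G(\xi)\le8\quad\Longrightarrow\quad B_{r_{j+1}}(Y+r\xi)\subset\mathcal N(Y,h). \tag{3.11}$$

Let $\Sigma=\{\xi\in\mathcal E:G(\xi)\le8,\ Y+r\xi\in\mathcal V_{j+1}\}$ and $\ell=r_{j+1}/(2r)$. Note that $10\ell\le\rho_d$. Choose a smooth $\nu>0$ with $\nu\ge(dL)^{d-1}$ on $\Sigma+B_\ell$, whose integral over $3\mathcal E$ exceeds $(dL)^{d-1}|\Sigma+B_{2\ell}|$ by at most an arbitrarily small amount. Let $g$ be the admissible solution of $\sigma_{d-1}(D^2g)=\nu$ in $3\mathcal E$ with zero boundary values. If (3.10) fails with a small enough constant, then (3.11) and Lemma 3.1 give $g(0)\ge-1$.

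Let $g_1$ be the convolution of $g$ with a radial mollifier supported in $B_\ell$. Then $g_1\le0$, and $g_1(0)\ge-1$ by subharmonicity. Let $Q=-3\xi_1^2+6(\xi_2^2+\dots+\xi_d^2)$. The function $G-Q-g_1$ is at most $2$ at the origin. On $2\bar{\mathcal E}\setminus\mathcal E$, it is at least

$$(20\varrho-1)_++3-9\varrho^2>2 .$$

Its minimum over $2\bar{\mathcal E}$ is thus attained at some $\xi^*\in\mathcal E$, and $G(\xi^*)\le8$. Put $Y^*=Y+r\xi^*$ and

$$\chi(Y')=h(Q+g_1)(\xi)-\tfrac12s'|Y'-X_c|^2 .$$

Then $\operatorname{tr}_2D^2\chi\ge4s'$, and $Y^*$ maximizes $\phi_{j+1}+\chi$ over $B_{5r_{j+1}}(Y^*)$.

Let $\phi_{j+1}(Y^*)$ be attained at $y$, and let $k=S(Y^*-y)$. By (3.8),

$$\chi(Y^*+Z)\le\chi(Y^*)+k\cdot Z+\tfrac12S|Z|^2,\qquad |Z|\le5r_{j+1}. \tag{3.12}$$

In particular, $\nabla\chi(Y^*)=k$ and $\operatorname{tr}D^2\chi(Y^*)\le dS$. If $\xi^*\in\Sigma$, then $\operatorname{tr}D^2g_1(\xi^*)\ge dL$, so that $\operatorname{tr}D^2\chi(Y^*)\ge dLs'>dS$. Therefore $Y^*\notin\mathcal V_{j+1}$.

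The pair $(y,k)$ satisfies (3.6) at level $j+1$. Since $\sqrt{Sh}$, $r/R$, and $\eta/(SR)$ are all $o(\eta)$, it follows from (3.9) and (3.11) that $|y|/R+|k|\le(j+1)\eta$. As the pair is not bad,

$$\int_{\mathcal T_{j+1}(y,k)}W_1^d\le\beta_{j+1}.$$

Up to a constant, $\chi$ is the mollification at scale $r_{j+1}/2$ of a function $\chi_0$ with $\operatorname{tr}_2D^2\chi_0\ge0$. By (3.12) and the mean value formula, the integral of $\operatorname{tr}D^2\chi$ over $B_{2r_{j+1}}(Y^*)$ is $O(Sr_{j+1}^d)$. The same bound then holds for the integral of $|D^2\chi_0|$ over $B_{r_{j+1}}(Y^*)$. Hence

$$|D^2\chi|+r_{j+1}|D^3\chi|\lesssim S\quad\text{on }B_{r_{j+1}/2}(Y^*).$$

Set $\rho=r_{j+1}/L^2$ and

$$\tilde\chi(y+Z)=k\cdot Z+\tfrac12D^2\chi(Y^*)(Z,Z)-\tfrac12s|Z|^2 .$$

We have $\phi(y+Z)-\phi(y)\le\phi_{j+1}(Y^*+Z)-\phi_{j+1}(Y^*)$. The maximality of $Y^*$ and Taylor's formula therefore give

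$$(\phi+\tilde\chi)(y+Z)\le\phi(y)-\tfrac14s|Z|^2,\qquad |Z|\le\rho.$$

Since $s\rho^2\ge L$ and $S\rho^2=o(h_{j+1})$, Lemma 3.3 applies at level $j+1$ with $\mathcal T=\mathcal T_{j+1}(y,k)\cap B_{\rho/2}(y)$. But $\operatorname{tr}_2D^2\tilde\chi\ge2s$, which contradicts that lemma. This proves (3.10).

Finally, $r\le1/S$, so the left side of (3.10) is $O(S^{-d}\mathcal A_{j+1})$. If $h\ge h^*/K$, the right side is at least $L^{-C}S^{-d}$. For small $\delta$, this gives the second assertion. $\square$

**LEMMA 3.5.** *If $1\le j<J$ and $\mathcal A_{j+1}\le R^{-\epsilon/2}$, then $\mathcal A_j\le L^{3d\gamma}\mathcal A_{j+1}+R^{-\epsilon}$.*

PROOF OF LEMMA 3.5. Consider the convex sets

$$\Theta(z)=\{k':|k'|\le J\eta,\ \ \phi(z')+k'\cdot(z'-z)\le\phi(z)+5h_j\text{ for }z'\in B_{r_j}(z)\}.$$

For each $X\in\mathcal V_j$, fix a bad pair $(y,k)$ with vertex $X$. If $z\in\mathcal T_j(y,k)$ and $k_z=s(X-z)$, then $|k_z-k|\le\mu_j$, and (3.6) gives

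$$\phi(z')+k_z\cdot(z'-z)\le\phi(z)+3h_j+\tfrac12s|z'-z|^2,\qquad z'\in\mathbb R^d. \tag{3.13}$$

In particular, $B_{\mu_j}(k_z)\subset\Theta(z)$. Put $\Upsilon=h_j^{d+1}\mu_{j+1}^{(d+2)/2}$. We call $X$ *new* if $|\Theta(z)|\le\Upsilon$ for all $z\in\mathcal T_j(y,k)$, and *old* otherwise.

*Step 1: new vertices.* Take $N$ new vertices that are $r_j$-separated and lie in a time slab of thickness $O(1/s)$. Their sets $\mathcal T_j(y,k)$ also lie in such a slab. For a given $z$, the corresponding slopes $k_z$ are $\mu_j$-separated, so $z$ belongs to $O(\Upsilon/\mu_j^d)$ of these sets. By (3.3),

$$s^dNr_j^d=N\mu_j^d\lesssim\frac{\Upsilon R^{-\epsilon d}}{s\beta_j}\le L^CR^{-\epsilon d}.$$

Hence the new vertices contribute at most $R^{-\epsilon}$ to $\mathcal A_j$.

*Step 2: an old vertex produces a bad vertex of level $j+1$.* Let $z\in\mathcal T_j(y,k)$ satisfy $|\Theta(z)|>\Upsilon$. Let $k_c$ be the center of the John ellipsoid of $\Theta(z)$, and set

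$$\mathcal T=\{z'\in B_{r_{j+1}/2}(z):\phi(z')+k_c\cdot(z'-z)\ge\phi(z)-h_j\}.$$

For $z'\in\mathcal T$ and $k'\in\Theta(z)$, we have $(k'-k_c)\cdot(z'-z)\le6h_j$. By John's lemma, $|\mathcal T|\lesssim h_j^d/\Upsilon$ and $|(k_z-k_c)\cdot(z'-z)|\le6dh_j$. The second inequality gives $\mathcal T\subset\mathcal T_{j+1}(z,k_z)$.

Apply Lemma 3.3 at level $j+1$, with $\rho=r_{j+1}$ and

$$\chi(z')=k_c\cdot(z'-z)-24h_j|z'-z|^2/r_{j+1}^2 .$$

Since $|\mathcal T|=o(\mu_{j+1}^{-(d+2)/2})$, we must have $\int_{\mathcal T}W_1^d>\beta_{j+1}$. In view of (3.13), the pair $(z,k_z)$ is bad of level $j+1$. Its vertex $Y_0=z+k_z/S$ satisfies

$$s'(X-Y_0)=k_z,\qquad \mathcal D(Y_0,X)\le3h_j\le h_{j+1}/2.$$

*Step 3: choice of a section.* We claim that for each old $X$ there are a height $h=K^ih_{j+1}\le h^*$ and a set $F_X\subset E_{j+1}$, at distance $O(1/s)$ from $X$, such that

$$X\in\omega(Y',Kh)\ \text{ for }Y'\in F_X,\qquad \int_{F_X}\frac{dY'}{|\omega(Y',Kh)+B_r|}\gtrsim L^{1-d-(2d+1)\gamma}. \tag{3.14}$$

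Call $(Y,h)$ *steep* if $\alpha_2V^\gamma\ge L^{d\gamma}$. Since $V\lesssim L^{d/2}$, a steep pair has $\alpha_2\ge20$.

Suppose first that $(Y_0,h_{j+1})$ is not steep. Take $h=h_{j+1}$ and $F_X=B_{r_{j+1}}(Y_0)$. For $Y'\in F_X$, (3.9) and convexity give

$$X\in\omega(Y',Kh)\subset\omega(Y_0,2Kh)\subset X+4K\big(\omega(Y_0,h)-X\big).$$

Now (3.14) follows from $|F_X|\sim L^{-d/2}r^d$ and $V(Y_0,h)\lesssim L^{2d\gamma+(d-2)/2}$.

Suppose next that $(Y_0,h_{j+1})$ is steep. Starting from this pair, replace $(Y,h)$ by a steep pair $(Y',Kh)$ with $Y'\in\mathcal N(Y,h)$ for as long as possible. At each stage, $X\in\omega(Y,h)$ and $|Y-Y_0|\lesssim r$. The pair is therefore in range while $h\le h^*$, and Lemma 3.4 then gives $h<h^*/K$. Thus the process stops at a pair $(Y,h)$ in range.

For $Y'\in\mathcal N(Y,h)$, the inclusion of sections gives $\alpha_2(Y',Kh)\gtrsim\alpha_2(Y,h)$. Since $(Y,h)$ is steep and $(Y',Kh)$ is not, we get

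$$V(Y',Kh)\lesssim V(Y,h),\qquad \alpha_1(Y,h)\le\alpha_2(Y,h)\lesssim L^{d\gamma}.$$

By (3.10), the set $F_X=E_{j+1}\cap\mathcal N(Y,h)$ satisfies (3.14).

*Step 4: counting old vertices.* Fix $h$. Take a maximal $r$-separated family of old vertices with this height in a slab of thickness $O(1/s)$, and let $N$ be its cardinality. A section $\omega(Y',Kh)$ contains $O(r^{-d}|\omega(Y',Kh)+B_r|)$ of these vertices. The sets $F_X$ are covered by $O(L)$ slabs of thickness $1/S$. Summing (3.14), we obtain

$$Nr^dL^{1-d-(2d+1)\gamma}\lesssim LS^{-d}\mathcal A_{j+1}.$$

Since $r\gtrsim r_j$, the old vertices with this height contribute $O(s^dNr^d)=O(L^{(2d+1)\gamma}\mathcal A_{j+1})$ to $\mathcal A_j$. There are $O(\log R)$ heights, and the lemma follows. $\square$

PROOF OF PROPOSITION 3.2. We have $\mathcal A_J=0$ and $L^{3d\gamma J}\le R^{\epsilon/4}$. Descending induction with Lemma 3.5 gives $\mathcal A_1\le R^{-\epsilon/2}$.

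Now take $j=0$. By (3.1), we have $\phi_1(0)\ge0$, and for some $c_1>0$ independent of $c_0$,

$$\mathcal D(0,X)\le\sup_z\Big(sX\cdot z-\frac{c_1|z|^2}R\Big)+\frac{s'-s}2|X|^2\le\Big(\frac{c_0}{4c_1}+\frac1L\Big)s|X|^2 .$$

If $c_0$ is small, then $\omega(0,h^*)\supset B_{20dr}$. Thus $(0,h^*)$ is in range and has $\alpha_2\ge20$. This contradicts the second assertion of Lemma 3.4. $\square$

## 4. Observability and the order of vanishing

We combine Proposition 3.2 with the similarity variables used in [KL, KT]. As in [EFV], we place the pole of the Gaussian weight slightly after the time $t_0$.

PROOF OF THEOREM 2.2. We may assume that $\epsilon$ is small. Let

$$N=C_0\big(M_0^a+M_1^b+q_0^{1/2}+(t_0-T_0)^{-1}\big)^{1+\epsilon}$$

with $C_0$ large. For some $\epsilon_1\in(0,1/4)$,

$$M_0\le R^{1/a-2\epsilon_1},\qquad M_1\le R^{1/b-2\epsilon_1},\qquad R\ge N. \tag{4.1}$$

Normalize $\|u(t_0)\|_{L^2(\mathbb T^n)}=1$. By Sobolev's inequality at scale $1/N$, the lower order terms in the energy identity are at most $\|\nabla u\|_{L^2}^2+N^2\|u\|_{L^2}^2$ in modulus. Since $q_0\le N^2$,

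$$e^{-3N}\le\|u(t)\|_{L^2(\mathbb T^n)}\le e^{3N},\qquad t_0-1/N\le t\le t_0. \tag{4.2}$$

For $t>t_0$, replace $v$ and $w$ by zero and continue $u$ by the heat flow. Translate so that $x_0=0$ and $t_0=-\delta$, where $\delta=r^4N^{-C_4}$ and $C_4$ is a large constant, chosen after $C_3$ below.

The function $U(y,\tau)=e^{-|y|^2/8}u(e^{-\tau/2}y,-e^{-\tau})$ satisfies

$$U_\tau+HU=e^{-\tau}vU+e^{-\tau/2}w\cdot\Big(\nabla U+\frac y4U\Big),\qquad H=-\Delta+\frac{|y|^2}{16}-\frac n4. \tag{4.3}$$

Write $\|\cdot\|$ for the norm of $L^2(\mathbb R^n)$. Let $\tau_j=\log N+j$, and set

$$h(\tau)=\frac{C_1N}\theta e^{\theta(\tau-\tau_0)},\qquad m_j=\int_{\tau_j}^{\tau_{j+1}}e^{2h}\|U\|^2\,d\tau,$$

where $\theta\in(0,1)$ is fixed below. By (4.2), $\|U(\tau)\|\lesssim e^{3N+n\tau/4}$ for $\tau\ge\tau_0$, and $\|U(\tau)\|\ge e^{-CN}$ on $[\tau_0,\tau_2]$. For a large $C_1=C_1(n)$, it follows that $m_1\ge\max\{m_0,1\}$.

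We claim that

$$m_j\le\tfrac14(m_{j-1}+m_j+m_{j+1}),\qquad j\ge1. \tag{4.4}$$

Let $R=h'(\tau_j)$ and $\mu=(Re^{\tau_j})^{1/2}$, so that $\mu\gtrsim R\ge N$. Pass to the variables $(x',t')=(\mu x,\mu^2t)$. A ball of radius $R$ meets a bounded number of periods. By (4.1), the rescaled coefficients have norms $O(R^{-\kappa(p)-2\epsilon_1})$ and $O(R^{-\kappa(q)-2\epsilon_1})$ on any such ball.

In particular, for $\tau\in[\tau_{j-1},\tau_{j+2}]$, the pairing of the right side of (4.3) with $U$ is $o(\|\nabla U\|^2+\|yU\|^2+R\|U\|^2)$. The energy inequality, with the weight $e^{2h}$ and a cutoff in $\tau$, gives

$$\int_{\tau_j}^{\tau_{j+1}}e^{2h}\|yU\|^2\,d\tau\lesssim R\,(m_{j-1}+m_j+m_{j+1}).$$

For large $C_2$, the region $|y|\ge C_2\sqrt R$ thus contributes at most half of the right side of (4.4).

In the remaining region, we have $|x'|\le C_2R$ and $-R\le t'\le-R/e$. There,

$$h-\frac{|y|^2}8=R\,\varphi\Big(\frac{x'}R,\frac{t'}R\Big),\qquad \varphi(x,t)=\frac{|x|^2}{8t}+\frac{|t|^{-\theta}}\theta .$$

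A direct computation gives $\mathcal P[\varphi]=\theta|t|^{-\theta-2}$. Apply Proposition 3.2 to the ball of radius $R/20$ around each point of this region. Estimate its right side by Caccioppoli's inequality on cylinders of unit size, and sum over $O(R^d)$ unit cubes. The contribution of the region to $m_j$ is then at most $CR^de^{-cR}(m_{j-1}+m_j+m_{j+1})$. This proves (4.4). By induction, $m_j\ge1$ for all $j\ge1$.

On unit balls in $y$, the coefficients in (4.3) have $L^p$ and $L^q$ norms $O(N^2e^{-c\tau})$. Fix $j=\lceil C_3\log N\rceil$, with $C_3=C_3(n,p,q)\geq1$ so large that these norms are at most $N^{-3}$ for $\tau\ge\tau_j$. Choose $\theta=\epsilon/C_3$. Then $N'=h(\tau_{j+2})\lesssim N^{1+\epsilon}$, and

$$\|U(\tau_j)\|\le e^{N'},\qquad \int_{\tau_{j+1}}^{\tau_{j+2}}\|U\|^2\,d\tau\ge e^{-2N'}.$$

The spectrum of $H$ is $\frac12\mathbb N_0$. Take $\Lambda\in[3N',3N'+1]$ at distance $1/4$ from it, and let $U_-$ and $U_+$ be the spectral components of $U$ below and above $\Lambda$. We have $|H-\Lambda|\gtrsim(H+1)/\Lambda$, while the pairing of the right side of (4.3) with $U_--U_+$ is $O(N^{-3})\langle(H+1)U,U\rangle$. Hence

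$$\frac d{d\tau}\Big(e^{2\Lambda(\tau-\tau_j)}\big(\|U_-\|^2-\|U_+\|^2\big)\Big)\ge\frac c\Lambda e^{2\Lambda(\tau-\tau_j)}\|U\|^2,\qquad\tau\ge\tau_j.$$

Integrating, we obtain for $\tau\ge\tau_{j+2}$

$$e^{2\Lambda(\tau-\tau_j)}\|U(\tau)\|^2\ge c\Lambda^{-1}e^{2\Lambda-2N'}-e^{2N'}\ge1.$$

At $\tau=\log(1/\delta)$, this implies

$$\int_{\mathbb R^n}e^{-|x|^2/4\delta}|u(x,t_0)|^2\,dx\ge\delta^{2\Lambda+n/2}.$$

The integral over $|x|\ge r$ is $O(e^{-r^2/8\delta})$. Since $r^2/\delta=N^{C_4/2}\delta^{-1/2}$, this is less than half of the right side. Therefore $\|u(t_0)\|_{L^2(B_r)}\ge r^{C\Lambda\log N}$. As $\epsilon$ is arbitrary, the theorem follows. $\square$

PROOF OF THEOREM 2.1. Apply Theorem 2.2 at each time in $(t_0-r^2,t_0)$, integrate the squares, and let $r\to0$. Since $\|u(t)\|_{L^2}\to\|u(t_0)\|_{L^2}>0$, the bound follows after increasing $C$. $\square$

## 5. Optimality of the exponents

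Fix a small $\epsilon>0$ and $m\in\{n-1,n\}$. At each time, the coefficients will concentrate near lines if $m=n-1$, and near points if $m=n$. For a large $\mu\in2\pi\mathbb N$, set

$$L=\mu^{(1-\epsilon)/2},\qquad (\omega,\Xi)=\begin{cases}(\mu^{-1/4},\,L^{-1}),&m=n-1,\\(\mu^{-\epsilon},\,\mu^{-\epsilon}),&m=n,\end{cases}\qquad r=\omega L^2,\qquad h=\omega r .$$

The next lemma raises the frequency across one thin layer.

**LEMMA 5.1.** *Let $\mu'\in2\pi\mathbb N$ satisfy $\mu\le\mu'\le(1+c\omega)\mu$, where $c=c(n)$ is small, and let $\ell=4r/\mu$. For any choice of the two signs, there is a function $u$, periodic in $x_2,\dots,x_n$ and $t$, such that*

$$u=e^{-\mu(x_1\pm ix_3)}\ \text{ for }x_1\le-\ell,\qquad u=e^{-\mu'(x_1\pm ix_3)}\ \text{ for }x_1\ge\ell .$$

*For $|x_1|\le\ell$, it satisfies $|u|+|\nabla u|\lesssim\mu e^{\mu\ell}$ and*

$$|Pu|\lesssim\big(\mu\,\Xi\,1_\Sigma+\mu^{-n}\big)\min\{\mu|u|,|\partial_1u|\},$$

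*where each time slice of $\Sigma$ has measure $O(\omega(\omega^2\mu)^{-m}\mu^{m\epsilon})$ in a period.*

PROOF OF LEMMA 5.1. We work in the variables $(\mu x,\mu^2t)$, again denoted by $(x,t)$, and look for $u=e^{h/4-x_1}f$. The operator acting on $f$ is $\mathcal L=\partial_t+2\partial_1-\Delta-1$.

*Step 1: one cell.* Let $X=(x_1-2t,x_2,\dots,x_n)\in\mathbb R^m$, with $x_2$ omitted if $m=n-1$, and let $\varrho=|X|$. The *cell* is the set $\{\varrho\le r,\ |t|\le r\}$. With $\beta=L^{-2}$ and $k=i-\omega$, the function

$$G=(1-2\beta t)^{-1/2}\exp\Big(k\varrho+(1+k^2)t+\frac{\beta(\varrho+2kt)^2}{2(1-2\beta t)}\Big)$$

solves $G_t=G_{\varrho\varrho}+G$. In the cell,

$$\log|G|=-\omega\varrho+\tfrac12\beta(\varrho^2-4t^2)+o(h),\quad \partial_\varrho\log G=i+O(\omega),\quad \partial_\varrho\log|G|\ge-2\omega. \tag{5.1}$$

Also, $g(t)=\log|G(0,t)|$ satisfies $g'=O(\omega)$ and $g''=O(L^{-2})$.

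Let $D=2n+4$ and $J=\lceil2D/\epsilon\rceil$. Define

$$B=\varrho^{-(m-1)/2}\sum_{l=0}^Jc_l\,\varrho^{-l}\partial_\varrho^{J-l}G,$$

where $c_0=1$ and $2(l+1)c_{l+1}=\big(l(l+1)-\frac14(m-1)(m-3)\big)c_l$. The sum in $\mathcal LB$ telescopes. For $\varrho\ge1/\omega$, we get

$$|\mathcal LB|\lesssim\mu^{-2D}|G|,\qquad |B|\sim|\partial_1B-B|\sim\varrho^{-(m-1)/2}|G|.$$

We cover the singularity of $B$ with a larger wave. For each integer $l$ with $|l|L\le r$, choose $\nu_l\in(2\pi/\mu)\mathbb N$ such that $\nu_l^2=1-g'(lL)+O(1/\mu)$. If $m=n-1$, let $e_l=\exp((-1)^li\nu_lx_2)$. If $m=n$, let

$$e_l=\sum_\vartheta\exp\big((-1)^li\nu_l\,\vartheta\cdot X\big),$$

where $\vartheta$ runs over a large fixed set of unit vectors with distinct positive second components. Let $\sum_l\chi_0(\cdot-l)=1$ be a smooth partition of unity with $0\le\chi_0\in C_c^\infty(-1,1)$, and set

$$\mathcal A=\mu\,e^{g(t)-3\sqrt{1+\omega^2\varrho^2}},\qquad A=\mathcal A\sum_l\chi_0(t/L-l)\,e_l .$$

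For $|t|\le3r/4$, we have $|\mathcal LA|\lesssim\Xi\mathcal A$. Indeed, the relative errors are $O(L^{-1}+\omega^2)$, apart from the terms $\nabla\mathcal A\cdot\nabla e_l$. These are $O(\omega\mathcal A)$, and they vanish when $m=n-1$. By (5.1),

$$\mathcal A\le\mu e^{-\omega\varrho}|G|,\qquad \mathcal A\gtrsim\mu|G|\ \text{ if }\varrho\le2/\omega. \tag{5.2}$$

Let $\chi\in C_c^\infty(-\frac34,\frac34)$ equal $1$ on $[-\frac12,\frac12]$. The function associated with the cell is

$$\chi(\varrho/r)\,\chi(t/r)\,\big(A+\zeta\,(1-\chi(\omega\varrho/2))B\big),\qquad \zeta\in\mathbb C,\ |\zeta|\le1.$$

*Step 2: an approximate solution.* Translate the cell in the original variables $t$ and $x_2,\dots,x_n$, omitting $x_2$ if $m=n-1$. Use a lattice with spacings between $cr/2$ and $cr$ that is compatible with the periods. The cells have bounded overlap and lie in $|x_1|\le3r$. Their axes $\{\varrho=0\}$ are at mutual distance $\gtrsim r$. Let $f_0$ be the sum of the cell functions and of

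$$e^{x_1-h/4}\big(\chi_-(x_1)e^{-(x_1\pm ix_3)}+\chi_+(x_1)e^{-(\mu'/\mu)(x_1\pm ix_3)}\big),$$

where $\chi_+$ is smooth, vanishes for $x_1\le0$, and equals $1$ for $x_1\ge1$, and $\chi_-(x_1)=\chi_+(-x_1)$.

From now on, $\mathcal A$ denotes the sum of the amplitudes over the cells containing a given point. With the same convention for the sum, put

$$\mathcal G=e^{-h/4-(\mu'/\mu-1)(x_1)_+}+\sum|G|,\qquad \mathcal W=\mathcal A+\mu^{-D}\mathcal G,\qquad \mathcal F=\Xi\mathcal A+\mu^{-2D}\mathcal G .$$

For small $c$, the first term of $\mathcal G$ is at least $e^{-h/3}$ on the cells. By (5.1), a cell has $|G|\le e^{-3h/8+o(h)}$ wherever $\varrho\ge r/2$ or $|t|\ge r/2$. At each point with $|x_1|\le1$, some cell has $|G|\ge e^{-h/8}$. Consequently, the outer cutoffs and $\chi_\pm$ cause errors $O(e^{-h/30}\mathcal G)$. The inner cutoff causes an error $O(\mathcal A/\mu)$, by (5.2). Thus

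$$|\mathcal Lf_0|\lesssim\mathcal F.$$

The same comparisons show that $\mathcal G$, $\mathcal W$, and $\mathcal F$ vary by bounded factors on unit balls.

*Step 3: the set where $f_0$ is small.* Given $c_1>0$, we claim that there are $c_2>0$ and a periodic choice of the coefficients $\zeta$ such that

$$Z=\big\{\min\{|f_0|,|\partial_1f_0-f_0|\}<c_2\mathcal W\big\}$$

meets every unit ball in measure at most $c_1$. Clearly $Z\subset\{|x_1|\le3r\}$ for small $c_2$.

Choose the coefficients in one period independently and uniformly from the unit disc. Consider a point with $\mathcal A<\mu^{-D}\mathcal G$. If every cell has $|G|\le\mathcal G/\mu$ there, a single plane wave dominates, and the point is not in $Z$. Otherwise, by (5.2), some cell has all its cutoffs equal to $1$ and satisfies $|B|,|\partial_1B-B|\gtrsim\mu^{-n}\mathcal G$. The point then lies in $Z$ with probability $O(\mu^{2n-2D})$. One period of $\{|x_1|\le3r\}$ has volume $O(\mu^{n+2})$. We may therefore choose the coefficients so that this part of $Z$ has measure $o(1)$ in a period.

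Next, consider a segment of length $2$ in the $x_2$ direction that meets $\{\mathcal A\ge\mu^{-D}\mathcal G\}$. On it, $\mathcal W\sim\mathcal A$, and by (5.2) the term $A$ of only one cell is non-negligible. Each cut-off term $B$ equals $e^{i\xi x_2}$ times a function whose $l$-th derivative is $O(\omega^{l/2}\mathcal G)$, where $|\xi|\le1$. If $m=n-1$, then $\xi=0$. By Taylor's formula,

$$f_0=\sum_\xi P_\xi(x_2)e^{i\xi x_2}+o(\mathcal A),$$

where the number of terms, the frequencies, and the degrees of the polynomials $P_\xi$ are bounded.

One term coming from $A$ has a constant coefficient of size $\gtrsim\mathcal A$ and a frequency at distance $\gtrsim1$ from all the others. For $m=n-1$, this follows from the alternating signs. For $m=n$, it follows by also taking more directions $\vartheta$ than there are overlapping cells.

Sums of this form solve linear ordinary differential equations of bounded order with bounded constant coefficients. After division by their sup norms, they therefore lie in a compact family of nonzero analytic functions. Applying the differential operator that annihilates all the other terms shows that the sup norm is $\gtrsim\mathcal A$. Hence the measure of $\{|f_0|<c_2\mathcal W\}$ on the segment is uniformly small when $c_2$ is small and $\mu$ is large. The same argument applies to $\partial_1f_0-f_0$. Fubini's theorem proves the claim.

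*Step 4: correction.* The operator $\mathcal L$ is conjugate to the heat operator. Truncating its fundamental solution gives a kernel $E$, supported in the unit ball, with $E,\nabla_xE\in L^1$ and $\mathcal LE=\delta_0+E_1$, where $E_1$ is bounded. For small $c_1$, the equation

$$F=-1_Z\,(\mathcal Lf_0+E_1*F)$$

is solved by a contraction in the norm $\|F/\mathcal F\|_{L^\infty}$, and $|F|\lesssim\mathcal F$. Put $f=f_0+E*F$. Then $\mathcal Lf=0$ on $Z$, and $|\mathcal Lf|\lesssim\mathcal F$ elsewhere.

The correction and its spatial gradient are $O(\mathcal F)=o(\mathcal W)$, and they vanish for $|x_1|\ge3r+1$. This gives the stated values and size of $u$, and also

$$|\mathcal Lf|\lesssim\frac{\mathcal F}{\mathcal W}\min\{|f|,|\partial_1f-f|\}.$$

We have $\mathcal F/\mathcal W\lesssim\Xi$ everywhere. By (5.2), $\mathcal F/\mathcal W\lesssim\mu^{-D}$ outside the union $\Sigma$ of the tubes $\{\varrho\le C\omega^{-1}\log\mu\}$ of the cells. At a given time, there are $O((\mu/r)^{m-1})$ cells in a period. In the unscaled variables, each tube has measure $O((\log\mu/(\omega\mu))^m)$. Since $r=\omega\mu^{1-\epsilon}$, the lemma follows. $\square$

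PROOF OF THEOREM 2.3. Let $K=\lceil\log^2N\rceil$ and $\mu_*=2\pi KN$. Starting from a large fixed $\mu_0$, place translates and multiples of the layers from Lemma 5.1 side by side, raising the frequency to $\mu_*$. Each dyadic range of $\mu$ needs $O(1/\omega)$ layers, of total width $O(\mu^{-\epsilon})$. All layers thus fit in $-3/8\le x_1\le-1/4$. Start at $x_1=-3/8$ with modulus $1$, and continue with the last exponential up to $x_1=-1/8$.

Carry out the reflected construction for $x_1>0$. Choose the signs so that both outer exponentials contain the factor $e^{i\mu_0x_3}$, while the inner ones are $A_*e^{\pm\mu_*(x_1+ix_3)}$ for $\pm x_1>0$, with the same $A_*>0$. Join the outer exponentials across $x_1=1/2$ by $\beta(x_1)e^{i\mu_0x_3}$, where $\beta$ is a fixed smooth positive function. This requires only bounded coefficients.

In the middle, use the harmonic function

$$A_*\big(2\sinh\pi K(x_1+ix_3)\big)^{2N},$$

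which vanishes to order $2N$ at $x=0$. For $1/8\le|x_1|\le1/4$, its ratio to the inner exponential is $1+O(N^{-10})$ in $C^2$. A cutoff therefore joins the two functions, again with bounded coefficients.

The modulus drops by a factor of at least $e^{\sqrt\mu}$ across each layer of frequency $\mu$. Hence $|u|+|\nabla u|\lesssim1$, uniformly in $N$. Also $\|u(t)\|_{L^2}\gtrsim1$, so $q_0\le C$.

Define either $v=Pu/u$ and $w=0$, or $v=0$ and $w=(Pu)\overline{\nabla u}/|\nabla u|^2$, with the value zero where the denominator vanishes. In one dyadic range of $\mu$, the sets $\Sigma$ have total measure $O((\omega^2\mu)^{-m}\mu^{m\epsilon})$ at each time. The contributions of this range to $\|v\|_{L^\infty_tL^p_x}$ and $\|w\|_{L^\infty_tL^q_x}$ are therefore bounded by constant multiples of

$$\begin{aligned}&\mu^{2-\frac np+C\epsilon}\quad\text{and}\quad\mu^{1-\frac nq+C\epsilon}&&\text{if }m=n,\\&\mu^{\frac32-\frac{n-1}{2p}+C\epsilon}\quad\text{and}\quad\mu^{\frac12-\frac{n-1}{2q}+C\epsilon}&&\text{if }m=n-1,\end{aligned}$$

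where $C=C(n)$. Choose the value of $m$ that gives the smaller exponent, and sum over dyadic $\mu\le\mu_*\lesssim N\log^2N$. Since $\epsilon$ is arbitrary, the theorem follows from (1.3). $\square$
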